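# A short proof that the character sheaves in a cell form a categorical centre

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** We work over an algebraic closure $\mathbf k$ of a finite field $\mathbf F_q$. Fix a connected reductive group $G$, with flag variety $\mathcal B$ and Weyl group $W$, and a two-sided cell $\mathbf c\subset W$. The cell determines two semisimple categories of perverse sheaves. The first, $\mathcal C^{\mathbf c}G$, consists of the direct sums of unipotent character sheaves belonging to $\mathbf c$. The second, $\mathcal C^{\mathbf c}\mathcal B^2$, consists of the direct sums of intersection cohomology sheaves of the $G$-orbits on $\mathcal B^2=\mathcal B\times\mathcal B$ indexed by $\mathbf c$. It is monoidal under the truncated convolution of [L2]. The main theorem of Lusztig's paper [L4] (Theorem 9.5 there) says that

(a) *truncated restriction is an equivalence from $\mathcal C^{\mathbf c}G$ to the centre of $\mathcal C^{\mathbf c}\mathcal B^2$.*

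In characteristic zero an equivalence between these categories had been found by Bezrukavnikov, Finkelberg and Ostrik [BFO2]. Untruncated versions appear in [BN], [BFO2], [BITV], and the non-unipotent case is treated in [L5]. Reeves [R] has recently given a new proof of the analogous result for unipotent representations of $G(\mathbf F_q)$, using traces in $(\infty,2)$-categories.

We give a short proof of (a), see Theorem 6.1. The functor and its central structure are those of [L4], and there is no restriction on $G$, $\mathbf c$ or the characteristic. We also recover the adjunction between truncated induction $\underline\chi$ and truncated restriction $\underline\zeta$ (4.4), and the compatibility of (a) with convolution on $G$ (6.3).

As in [L4], the plan is to establish this adjunction and to identify $\underline\zeta\,\underline\chi$ with induction to the centre. Three changes shorten the argument.

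First, the half braiding on $\underline\zeta\,\underline\chi$ is never computed. It comes from a half braiding on a kernel, which is an object of $\mathcal C^{\mathbf c}\mathcal B^2\boxtimes\mathcal C^{\mathbf c}\mathcal B^2$, and we show that *any* half braiding on that object gives the required universal property (§5). This replaces [L4, §7].

Second, we pass to the quotient by the lower cells. There the untruncated adjunction yields both the degree estimates for $\chi,\zeta$ and the full truncated adjunction (§4). This replaces [L4, §8].

Third, hard Lefschetz and the cyclic symmetry of $\chi$ show that every character sheaf in $\mathbf c$ occurs in a truncated induction (4.5).

Consequently we use none of the multiplicity formulas or orthogonality relations of [L1], no cleanness, and no Springer theory. Nor do we need to know in advance that the centre is semisimple. Apart from standard category theory, the inputs are the theory of weights, basic properties of the $\mathbf a$-function, and the rigidity of $\mathcal C^{\mathbf c}\mathcal B^2$. They are stated in 1.1 and 1.6(b), and all predate [L4]. We cite [L4] only to compare definitions and to give credit.

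Several ideas come from earlier work. Lemma 1.4 is a version of [L4, 1.12], and the kernel of §3 and its top term are studied in [L4, §6]; compare also [BITV]. Quotients by lower cells are used in [BFO2]. The cyclic symmetry of $\chi$ is noted in [L4, 1.11], and hard Lefschetz for convolution is the main tool of [EW]. The weight zero morphisms of 1.3 are in the spirit of [HL]. The first half of the proof of 5.2 is a form of the fundamental theorem on Hopf modules, see [ENO], [Sh]. The passage of adjoint functors to centres can be found in [Mo].

**0.2. Notation.** Put $\nu=\dim\mathcal B$, $\rho=\operatorname{rank}G$, and let $a$ be the value on $\mathbf c$ of the $\mathbf a$-function. We write $gB$ for the conjugate of $B\in\mathcal B$ by $g\in G$. For $w\in W$ let $\mathcal O_w\subset\mathcal B^2$ be the corresponding orbit, of dimension $\nu+|w|$. The two-sided preorder $\preceq$ on $W$ is normalized so that the identity element is maximal.

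Complexes are bounded constructible complexes of $\bar{\mathbf Q}_l$-sheaves, with $l$ invertible in $\mathbf k$. We set $X[[n]]=X[n](n/2)$. Let $\mathbb L_w$ be the intersection cohomology sheaf of $\bar{\mathcal O}_w$, normalized to be perverse and pure of weight $0$.

We use integral notation. An expression such as $L(B,gB')$ denotes an inverse image of $L$, juxtaposition denotes tensor product, and $\int$ denotes direct image with compact support along the indicated variables. Changes of variable and of order of integration stand for the usual base change, projection and composition isomorphisms. For complexes $L,M$ on $\mathcal B^2$ and $K,K'$ on $G$, set
$$(L\bullet M)(B,B')=\int_{B''}L(B,B'')M(B'',B'),\qquad (K*K')(h)=\int_{xy=h}K(x)K'(y),$$
$$(\chi L)(g)=\int_B L(B,gB),\qquad (\zeta K)(B,B')=\int_{g:\,gB=B'}K(g).$$
Let $\mathcal X=\{(g,B,B'):gB=B'\}$. It is projective over $G$ and smooth of relative dimension $\nu+\rho$ over $\mathcal B^2$. Hence
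$$\chi^-:=\chi[[2\nu+2\rho]]$$
is right adjoint to $\zeta$. We also set $\chi^+=\chi^-[[2a]]$.

The unipotent character sheaves are the composition factors of the perverse cohomology sheaves of the $\chi\mathbb L_w$. As in [L4, 9.1], we fix a split $\mathbf F_q$-structure on $G$, with $q$ so large that each of these finitely many sheaves has a mixed structure which is pure of weight $0$.

## Contents

1. Preliminaries on truncation.
2. Half braidings.
3. The kernel of $\zeta\chi$.
4. Degree estimates and adjunction.
5. The centre of a free bimodule category.
6. The equivalence.

## 1. Preliminaries on truncation

**1.1.** We use the following results of [BBD, §5].

(a) *The functors $f_!,f^*$ preserve upper bounds on weights, and $\otimes$ adds them. A complex has weight $\le w$ if and only if its $i$-th perverse cohomology has weight $\le w+i$ for all $i$. Mixed perverse sheaves have a weight filtration $\mathcal W$, whose graded pieces $gr_w$ are exact functors. Over $\mathbf k$, a pure complex is a direct sum of shifts of simple perverse sheaves. If $f$ is projective, $\eta$ is a relatively ample class and $P$ is pure and perverse, then $f_!P$ is pure and $\eta^i:{}^pH^{-i}f_!P\to{}^pH^if_!P(i)$ is an isomorphism for $i\ge0$ (hard Lefschetz).*

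The integrand of $\mathbb L_x\bullet\mathbb L_y[[-\nu]]$ is an intersection cohomology sheaf on $\mathcal B^3$, so (a) applies to it. Let $h_{x,y,z}=\sum_kh^k_{x,y,z}v^k$ be the structure constants of the Kazhdan–Lusztig basis. The following is standard; see [L2] and [L3, §§13–15], in particular properties P4, P6, P8, P14.

(b) *Over $\mathbf k$ we have $\mathbb L_x\bullet\mathbb L_y\cong\bigoplus_{z,k}\mathbb L_z[\nu+k]^{\oplus h^k_{x,y,z}}$. If $h^k_{x,y,z}\ne0$, then $z\preceq x$, $z\preceq y$ and $|k|\le\mathbf a(z)$, with equality only if $x,y,z$ lie in one two-sided cell. If $z\preceq z'$, then $\mathbf a(z)\ge\mathbf a(z')$. The cell $\mathbf c$ is stable under inversion, and its set $\mathbf D$ of distinguished elements consists of involutions.*

**1.2.** The letter $Y$ stands for $\mathcal B^2$, $\mathcal B^4=\mathcal B^2\times\mathcal B^2$ or $G$. In these three cases set
$$n_Y=\nu-a,\qquad n_Y=2\nu-2a,\qquad n_Y=-2a-\rho .$$
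We shift the perverse t-structure on $Y$ so that its heart $\mathcal MY$ consists of the complexes $P[-n_Y]$ with $P$ perverse. From now on $H^j$, $\tau_{\le j}$ and the word *degree* refer to this t-structure. Weights are weights of complexes, so 1.1(a) still applies. This normalization absorbs the shifts in the definitions of [L4], and it fixes all signs.

A *constituent* of a complex $X$ in degree $j$ is a composition factor, over $\mathbf k$, of $H^jX$. Put $S_w=\mathbb L_w[[a-\nu]]\in\mathcal M\mathcal B^2$. We specify a set $\Sigma Y$ of simple objects of $\mathcal MY$, and two disjoint subsets whose members are called *principal* and *negligible*.

* $\Sigma\mathcal B^2$ consists of all the $S_w$. We call $S_w$ principal if $w\in\mathbf c$, and negligible if $\mathbf c\not\preceq w$.
* $\Sigma\mathcal B^4$ consists of all the $S_y\boxtimes S_z$. Such an object is principal if both factors are principal, and negligible if some factor is negligible.
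* $\Sigma G$ consists of the constituents of the $\chi S_x$ with $x\preceq\mathbf c$. Those which occur for some $x\prec\mathbf c$ are negligible. The others are principal.

The cell $\mathbf c_A$ of a unipotent character sheaf $A$ is characterized by the property that $A$ occurs in $\chi\mathbb L_x$ for some $x\in\mathbf c_A$, and occurs only for $x\succeq\mathbf c_A$; see [L4, 1.5]. So, up to shift, the principal objects on $G$ are exactly the character sheaves belonging to $\mathbf c$. The existence of $\mathbf c_A$ is not used below. It will follow from our arguments (4.6).

**1.3.** We define a category $\mathcal TY$. Its objects are the mixed complexes of weight $\le0$ whose constituents lie in $\Sigma Y$ and whose constituents in positive degrees are negligible. Its morphisms are the morphisms over $\mathbf k$ *of weight $0$*, that is, those in the sum of the generalized Frobenius eigenspaces of weight $0$.

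A morphism $P\to P'$ of weight $0$ between mixed objects of $\mathcal MY$ respects the weight filtrations. Indeed, if $V$ is the space of all such morphisms, then $V$ is pure of weight $0$ and the evaluation $V\otimes P\to P'$ commutes with Frobenius.

Let $\mathcal C^{\mathbf c}Y\subset\mathcal TY$ be the full subcategory of objects of $\mathcal MY$ which are pure of weight $0$ and have only principal constituents. Every morphism over $\mathbf k$ between two such objects has weight $0$. Thus, for $Y=G$ or $\mathcal B^2$, forgetting the mixed structure and the shift identifies $\mathcal C^{\mathbf c}Y$ with the category in 0.1.

For a mixed complex $X$, let $tX\in\mathcal C^{\mathbf c}Y$ be the sum of the principal isotypic components of $gr_0H^0X$. The functor $t$ is cohomological. For $X\in\mathcal TY$ we have $t(X[j])=0$ if $j<0$, by weights, and if $j>0$, by definition. Therefore:

(a) *$t$ takes a distinguished triangle of mixed complexes with vertices in $\mathcal TY$ to a short exact sequence.*

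For $X\in\mathcal TY$ there is a natural diagram in $\mathcal TY$:
$$X\longleftarrow\tau_{\le0}X\longrightarrow H^0X\longrightarrow tX.\tag{b}$$
Each arrow is a side of a distinguished triangle in $\mathcal TY$ whose third vertex is killed by $t$. These vertices are $\tau_{>0}X$, $\tau_{<0}X$ and $\ker(H^0X\to tX)$.

Consider a functor $\Psi$ from $r$-tuples of complexes on $Y_1,\dots,Y_r$ to complexes on $Y$, built from $\otimes$ and from $f_!,f^*$ for morphisms $f$ defined over $\mathbf F_q$. We call $\Psi$ *admissible* if, for all $P_i\in\Sigma Y_i$, every constituent $P$ of $\Psi(P_1,\dots,P_r)$, say in degree $j$, lies in $\Sigma Y$ and satisfies:

(c) *if $P$ is not negligible, then $j\le0$ and no $P_i$ is negligible; if $P$ is principal and $j=0$, then all the $P_i$ are principal.*

By dévissage, a composite of admissible functors is admissible.

**Lemma 1.4.** *An admissible functor $\Psi$ maps $\prod_i\mathcal TY_i$ to $\mathcal TY$, and $t\Psi$ inverts the arrows of 1.3(b) in each variable.*

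An object $X_i\in\mathcal TY_i$ is an iterated extension of the complexes $(gr_wH^jX_i)[-j]$ with $w\le j$. Choose one such piece for each $i$, with indices $w_i\le j_i$, and let $C$ be the value of $\Psi$ on these pieces. It has weight $\le\sum(w_i-j_i)\le0$.

Suppose $C$ has a non-negligible constituent in degree $j$. By 1.3(c), $j\le\sum j_i$ and each piece has a non-negligible constituent. So all $j_i\le0$, and $j\le0$. This gives the first assertion.

If $tC\ne0$, the same inequalities force all $j_i=0$. Then all $w_i=0$ by weights, and each piece has a principal constituent by 1.3(c). Hence $t\Psi(X_1,\dots,X_r)=0$ as soon as some $tX_i=0$. The second assertion follows by applying $\Psi$, and then 1.3(a), to the three triangles attached to 1.3(b). ∎

**1.5.** For admissible $\Psi$, let $\underline\Psi$ be the restriction of $t\Psi$ to $\prod_i\mathcal C^{\mathbf c}Y_i$. By 1.4, the diagram 1.3(b) gives a natural isomorphism
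$$t\Psi(X_1,\dots,X_r)\cong\underline\Psi(tX_1,\dots,tX_r)\qquad(X_i\in\mathcal TY_i),\tag{a}$$
which is the identity when $X_i\in\mathcal C^{\mathbf c}Y_i$. In particular, it identifies the truncation of a composite with the composite of the truncations.

A natural transformation between functors which invert the arrows of 1.3(b) is determined by its values on the $\mathcal C^{\mathbf c}Y_i$. So the isomorphisms (a) are compatible with iterated composition, and with natural transformations defined over $\mathbf F_q$. Thus:

(b) *truncation preserves composites of admissible functors, natural transformations between them, and commutative diagrams of such transformations.*

**1.6.** By 1.1(b), over $\mathbf k$ we have $S_x\bullet S_y\cong\bigoplus S_z[a+k]^{\oplus h^k_{x,y,z}}$. If a summand $S_z[a+k]$ occurs with $\mathbf c\preceq z$, then $\mathbf c\preceq x$, $\mathbf c\preceq y$ and $|k|\le\mathbf a(z)\le a$. So its degree $-a-k$ is $\le0$. If $z\in\mathbf c$ and the degree is $0$, then $x,y\in\mathbf c$. Hence $\bullet$ is admissible.

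For any variety $V$, complexes on $\mathcal B^2$ act on both sides on complexes $N$ on $\mathcal B\times V\times\mathcal B$, by convolution in the outer variables. We write $\bullet$ for these actions too. For $V=\mathcal B^2$ and a complex $L$ on $\mathcal B^2$, set
$$\Phi(N,L)(B,B')=\int_{v\in\mathcal B^2}N(B,v,B')L(v).$$
The following identities are compatible with associativity:
$$\begin{gathered}M\bullet(P\boxtimes Q)\bullet M'=(M\bullet P)\boxtimes(Q\bullet M'),\qquad \Phi(P\boxtimes Q,L)=P\bullet L\bullet Q,\\ \Phi(M\bullet N\bullet M',L)=M\bullet\Phi(N,L)\bullet M'.\end{gathered}\tag{a}$$
They show that $\Phi$ and the two actions on $\mathcal B^4$ are admissible. Clearly $\boxtimes$ is admissible as well.

Write $\mathcal C=\mathcal C^{\mathbf c}\mathcal B^2$. By 1.5(b), $\underline\bullet$ is an associative product on $\mathcal C$. On perverse sheaves it is the principal part of ${}^pH^{a-\nu}(L\bullet L')$, so it is the truncated convolution of [L2]. We quote the following from [L2] and [BFO1, §§4, 5]; another proof of rigidity is given in [EW, Theorem 5.2].

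(b) *$(\mathcal C,\underline\bullet)$ is a rigid monoidal category, with unit object $\mathbf 1\cong\bigoplus_{d\in\mathbf D}S_d$.*

By (a) and 1.5(b), $\mathcal C^{\mathbf c}\mathcal B^4$ is the bimodule category $\mathcal C\boxtimes\mathcal C$, with $\mathcal C$ acting on the left of the first factor and on the right of the second. For $L\in\mathcal C$, the functor $\underline\Phi(-,L):\mathcal C\boxtimes\mathcal C\to\mathcal C$ is a bimodule functor, and it takes $\mathbf 1\boxtimes\mathbf 1$ to $L$.

## 2. Half braidings

**2.1.** Let $\mathcal N$ be a bimodule category over $\mathcal C$, with actions written by juxtaposition. A *half braiding* on $N\in\mathcal N$ is a family of isomorphisms $\beta_M:MN\to NM$, natural in $M\in\mathcal C$, such that
$$\beta_{MM'}=(\beta_M\,1_{M'})\circ(1_M\,\beta_{M'}).\tag{a}$$
(Compatibility with the unit is then automatic.) Objects with a half braiding, and morphisms commuting with the $\beta_M$, form the *centre* $\mathcal Z(\mathcal N)$. A bimodule functor induces a functor between centres.

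We put $\mathcal Z=\mathcal Z(\mathcal C)$. Since $\underline\bullet$ is exact, $\mathcal Z$ is abelian, and its kernels and cokernels are computed in $\mathcal C$.

**2.2.** We call a mixed complex $M$ on $\mathcal B^2$ *equivariant* if it is given with an isomorphism $e:M(B,B')\to M(gB,gB')$ on $G\times\mathcal B^2$ which commutes with Frobenius and is the identity over $g=1$.

The two inverse image functors involved are t-exact up to the same shift. They are fully faithful on hearts, since $G$ is connected. So $e$ passes to truncations. An object of $\mathcal M\mathcal B^2$ has at most one $e$, which then satisfies the cocycle condition, and all morphisms between such objects commute with $e$. Every object of $\mathcal C$ is equivariant. Hence, for equivariant $M\in\mathcal T\mathcal B^2$, the arrows of 1.3(b) are equivariant.

If $M,M'$ are equivariant, so is $M\bullet M'$: apply $e$ to both factors and substitute $B''\mapsto gB''$ in the integral.

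**2.3.** Let $V$ be a variety and $K$ a mixed complex on $G\times V$. Treating $v\in V$ as a parameter, we get a complex $\zeta K$ on $\mathcal B\times V\times\mathcal B$, and
$$(M\bullet\zeta K)(B,v,B')=\int_gM(B,g^{-1}B')K(g,v),\qquad(\zeta K\bullet M)(B,v,B')=\int_gM(gB,B')K(g,v).$$
If $M$ is equivariant, $e$ identifies $M(B,g^{-1}B')$ with $M(gB,B')$. This defines an isomorphism
$$\beta_M:M\bullet\zeta K\to\zeta K\bullet M,$$
natural in $K$ and for equivariant morphisms in $M$. When $V$ is a point it is the isomorphism of [L4, 2.10], which goes back to Ginzburg [Gi].

The identity 2.1(a) holds for the product $\bullet$. Indeed, $M\bullet M'\bullet\zeta K$ is the integral over $g,B''$ of $M(B,B'')M'(B'',g^{-1}B')K(g,v)$. The right side of 2.1(a) applies $e$ to $M'$, substitutes $B''\mapsto gB''$, and applies $e$ to $M$, with the same $g$ throughout. This is the definition of $e$ for $M\bullet M'$.

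**2.4.** Suppose that $V$ is a point or $\mathcal B^2$, and that $N=\zeta K$ lies in $\mathcal T\mathcal B^2$ or $\mathcal T\mathcal B^4$ respectively. For $M\in\mathcal C$, the map $t(\beta_M)$ and 1.5(a) give an isomorphism
$$\underline\beta_M:M\,\underline\bullet\,tN\to tN\,\underline\bullet\,M.$$
For any equivariant $M\in\mathcal T\mathcal B^2$, naturality of $\beta$ along 1.3(b) shows that 1.5(a) identifies $t(\beta_M)$ with $\underline\beta_{tM}$. Apply this to a convolution of two objects of $\mathcal C$. By 2.3 and 1.5(b), we see that $\underline\beta$ satisfies 2.1(a). So $\underline\beta$ is a half braiding on $tN$.

## 3. The kernel of $\zeta\chi$

**3.1.** In 2.3 take $V=\mathcal B^2$. Let $K_0$ be the complex $\bar{\mathbf Q}_l[[2a+2\nu+2\rho]]$ on $\mathcal X\subset G\times\mathcal B^2$, extended by zero, and put $\Xi=\zeta K_0$. Thus
$$\Xi(B_1,B_2,B_3,B_4)=\int_{g:\ gB_1=B_4,\ gB_2=B_3}\bar{\mathbf Q}_l[[2a+2\nu+2\rho]].$$
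We have $(\chi^+L)(g)=\int_vK_0(g,v)L(v)$. Exchanging the integrations over $g$ and $v$ gives
$$\zeta\chi^+L=\Phi(\Xi,L).\tag{a}$$

(b) *Under (a), the isomorphism $\beta_M$ for $\zeta\chi^+L$ is obtained by applying $\Phi(-,L)$ to the isomorphism $\beta_M$ for $\Xi$.*

Indeed, both are obtained by tensoring $e:M(B,g^{-1}B')\to M(gB,B')$ with $K_0(g,v)L(v)$ and integrating over $g$ and $v$.

**Proposition 3.2.** *We have $\Xi\in\mathcal T\mathcal B^4$ and, over $\mathbf k$, $t\Xi\cong\bigoplus_{y\in\mathbf c}S_y\boxtimes S_{y^{-1}}$.*

The group $G\times G$ acts on $\mathcal B^2\times\mathcal B^2$ with connected stabilizers, and the map defining $\Xi$ is equivariant if $(g_1,g_2)$ sends $g$ to $g_2gg_1^{-1}$. The stalks of $\Xi$ vanish outside the orbits $Z_y=\mathcal O_y\times\mathcal O_{y^{-1}}$. Let $j$ be the inclusion of $Z_y$ in $\mathcal B^4$ and put $\Xi_y=j_!j^*\Xi$. Then $\Xi$ is an iterated extension of the $\Xi_y$. These have weight $\le0$, and by equivariance their constituents lie in $\Sigma\mathcal B^4$.

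Over a point of $Z_y$, the variable $g$ runs over a coset of $B_1\cap B_2$, which is connected of dimension $\nu+\rho-|y|$. So the top ordinary cohomology sheaf of $j^*\Xi$, placed in its degree, is
$$\bar{\mathbf Q}_l[[2a+2|y|]]=j^*S,\qquad\text{where }S=S_y\boxtimes S_{y^{-1}}.$$
Since $j_!$ is right t-exact, $\Xi_y$ lies in degrees $\le0$, and $H^0\Xi_y=H^0j_!j^*S$. The largest semisimple quotient of this object is $S$, which has weight $0$. As $gr_0H^0\Xi_y$ is a semisimple quotient mapping onto $S$, it equals $S$. Thus $t\Xi_y=S$ for $y\in\mathbf c$, and $t\Xi_y=0$ otherwise. Now apply 1.3(a). ∎

**3.3.** Since $\Phi$ is admissible, 3.1(a) and 3.2 give:

(a) *$\zeta\chi^+L\in\mathcal T\mathcal B^2$ for every $L\in\mathcal C$.*

Since $\Phi(S_y\boxtimes S_{y'},S_x)=S_y\bullet S_x\bullet S_{y'}$, they also show that every constituent $S_z$ of $\zeta\chi S_x$ has $z\preceq x$. Over $\mathbf k$, a constituent of the pure complex $\chi S_x$ is, up to shift, a direct summand of it. Hence:

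(b) *if $A$ is a constituent of $\chi S_x$, then every constituent $S_z$ of $\zeta A$ has $z\preceq x$.*

## 4. Degree estimates and adjunction

**4.1.** Let $\mathcal D^{\preceq}\mathcal B^2$ be the category of complexes over $\mathbf k$ whose constituents are of the form $S_z$ with $z\preceq\mathbf c$. Let $\mathcal D^\preceq G$ be the category of complexes over $\mathbf k$ with constituents in $\Sigma G$. In both cases every constituent is either principal or negligible. For $Y=\mathcal B^2$ or $G$, let $\mathcal D^\prec Y\subset\mathcal D^\preceq Y$ consist of the objects with no principal constituent.

Write $\overline{\operatorname{Hom}}$ for morphisms in the Verdier quotient $\mathcal D^\preceq Y/\mathcal D^\prec Y$, and $\overline{\mathcal M}$ for the corresponding Serre quotient of hearts. The category $\overline{\mathcal M}$ has finite length. Its simple objects are the principal ones, and morphisms in $\overline{\mathcal M}$ between semisimple objects of $\mathcal MY$ are the morphisms between their principal parts. We need the following standard fact.

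(a) *Suppose that the principal constituents of $X$ are in degrees $\le0$ and those of $X'$ are in degrees $\ge0$. Then $H^0$ gives a bijection $\overline{\operatorname{Hom}}(X,X')\to\operatorname{Hom}_{\overline{\mathcal M}}(H^0X,H^0X')$. In particular, $\overline{\operatorname{Hom}}(X[j],X')=0$ for $j>0$.*

To see this, we may assume $X=\tau_{\le0}X$ and $X'=\tau_{\ge0}X'$. Composition with $X\to H^0X$ and $H^0X'\to X'$ defines a map in the opposite direction, of which $H^0$ is a left inverse. It remains to see that this map is onto. Represent a morphism by a roof $X\leftarrow X_1\to X'$ whose left arrow has cone in $\mathcal D^\prec Y$. We may replace $X_1$ by $\tau_{\le0}X_1$. Then $X_1\to X'$ factors through $H^0X_1\to H^0X'$, so the morphism comes from the roof $H^0X\leftarrow H^0X_1\to H^0X'$.

**4.2.** The functor $\chi$ preserves the categories $\mathcal D^\preceq$ and $\mathcal D^\prec$ by definition, and $\zeta$ preserves them by 3.3(b). So both functors descend to the quotients, together with the unit and counit of the adjunction:
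$$\overline{\operatorname{Hom}}(\zeta K,L)=\overline{\operatorname{Hom}}(K,\chi^-L).\tag{a}$$

Let $L\in\mathcal C$, and put $Q=\chi^-L[[-a-\rho]]$. Then $Q$ is the direct image of a pure perverse sheaf under the projective map $\mathcal X\to G$. Up to a common shift and up to twists, $H^j\chi^+L$ is ${}^pH^{j+a}Q$ and $H^{j}\chi^-L$ is ${}^pH^{j-a}Q$. Fix an ample class $\eta$ on $\mathcal B$. Hard Lefschetz gives isomorphisms over $\mathbf k$, natural in $L$:
$$H^j\chi^+L\cong H^{-j}\chi^-L=H^{-j-2a}\chi^+L.\tag{b}$$

**Proposition 4.3.** (a) *For $L\in\mathcal C$, the principal constituents of $\chi^+L$ lie in degrees $[-2a,0]$, and those of $\chi^-L$ lie in degrees $[0,2a]$.*

(b) *The functor $\zeta$ is admissible.*

Let $A$ be a principal constituent of $\chi^+L$ in degree $j$. By purity and 4.2(b), $A[j]$ is a direct summand of both $\chi^+L[2j]$ and $\chi^-L$. Since $A$ is nonzero in the quotient category,
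$$0\ne\overline{\operatorname{Hom}}(\chi^+L[2j],\chi^-L)=\overline{\operatorname{Hom}}(\zeta\chi^+L[2j],L).$$
By 3.3(a) and 4.1(a) this forces $j\le0$. The other bounds in (a) follow from 4.2(b).

For (b), we know that $\zeta$ preserves $\mathcal D^\preceq$ and $\mathcal D^\prec$. So it suffices to bound the degrees for a principal $A$. Let $j$ be the largest degree in which $\zeta A$ has a principal constituent, if there is one. Then $H^j\zeta A$ has a simple quotient $L\in\mathcal C$ in $\overline{\mathcal M}$. By 4.1(a) and 4.2(a),
$$0\ne\overline{\operatorname{Hom}}(\zeta A[j],L)=\overline{\operatorname{Hom}}(A[j],\chi^-L).$$
By (a) and 4.1(a), we get $j\le0$. ∎

In particular $\chi^+L\in\mathcal TG$. For $L\in\mathcal C$ and $K\in\mathcal C^{\mathbf c}G$ we set
$$\underline\chi L=t\chi^+L,\qquad\underline\zeta K=t\zeta K.$$
In terms of perverse sheaves, these are the principal parts of $gr_m{}^pH^m(m/2)$ applied to $\chi L$ and $\zeta K$, with $m=a+\nu+\rho$. So they are the truncated induction and truncated restriction of [L4, 1.10, 2.9].

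**Proposition 4.4.** *For $K\in\mathcal C^{\mathbf c}G$ and $L\in\mathcal C$ there is a natural isomorphism*
$$\operatorname{Hom}(\underline\zeta K,L)\cong\operatorname{Hom}(K,\underline\chi L).$$

Put $P=H^0\zeta K$, a mixed object of weight $\le0$. By 4.1(a), 4.2(a) and 4.3,
$$\operatorname{Hom}_{\overline{\mathcal M}}(P,L)=\overline{\operatorname{Hom}}(\zeta K,L)=\overline{\operatorname{Hom}}(K,\chi^-L)=\operatorname{Hom}(K,H^0\chi^-L).$$
These identifications commute with Frobenius. The last space is pure of weight $0$, and by 4.2(b) it is isomorphic to $\operatorname{Hom}(K,\underline\chi L)$. Now consider the exact sequence
$$0\to\operatorname{Hom}_{\overline{\mathcal M}}(gr_0P,L)\to\operatorname{Hom}_{\overline{\mathcal M}}(P,L)\to\operatorname{Hom}_{\overline{\mathcal M}}(\mathcal W_{-1}P,L).$$
Its first term is $\operatorname{Hom}(\underline\zeta K,L)$. Its last term has weights $\ge1$, by dévissage along the weight filtration. So the last arrow is zero. ∎

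Passing to dual vector spaces gives the adjunction in the form of [L4, 9.8(a)].

**Proposition 4.5.** *Every principal $A\in\Sigma G$ is a direct summand of $\underline\chi L$ for some $L\in\mathcal C$. Consequently $\underline\zeta A\ne0$.*

We argue over $\mathbf k$. The object $A$ occurs in $\chi S_x$ for some $x\in\mathbf c$. Since $\mathcal C$ has a unit, there is $d\in\mathbf c$ such that $S_x$ is a summand of $H^0(S_x\bullet S_d)$. Consider
$$C(g)=\int_{B,B''}S_x(B,B'')S_d(B'',gB).$$
Let $\theta:C\to C[2]$ be the cup product with the ample class $\eta$, pulled back along the variable $B''$. We compute $\theta$ in two ways.

Integrating first over $B''$ gives $C=\chi(S_x\bullet S_d)$. Here $\theta$ is induced by the Lefschetz operator of $\mathcal B^3\to\mathcal B^2$ on $S_x\bullet S_d$. By hard Lefschetz, the $a$-th power of that operator maps $H^{-2a}(S_x\bullet S_d)$ isomorphically onto $H^0(S_x\bullet S_d)$. Since $S_x\bullet S_d$ is a direct sum of shifts of simple objects, the identity of $S_x[2a]$ factors through this $a$-th power. Applying $\chi$, we see that $\theta^a$ is nonzero on the $A$-isotypic part of $\bigoplus_jH^jC$.

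On the other hand, use the isomorphism $S_x(B,B'')\cong S_x(gB,gB'')$ and put $B'=gB$. Then
$$C(g)=\int_{B''}\int_{B'}S_d(B'',B')S_x(B',gB'')=\chi(S_d\bullet S_x)(g).$$
Now $\theta$ is the cup product with $\eta$ in the integral defining $\chi$, and this operator on $\chi L'$ is natural in $L'$. The complex $S_d\bullet S_x$ is a direct sum of shifts of objects $S_z$ with $z\preceq\mathbf c$. So for one such $z$, the $a$-th power of this operator is nonzero on the $A$-isotypic part of $\bigoplus_jH^j\chi^+S_z$.

Since $A$ is principal, $z\in\mathbf c$. Moreover $A$ occurs in $\chi^+S_z$ in degrees $j$ and $j+2a$, for some $j$. By 4.3(a) we must have $j+2a=0$, so $A$ is a summand of $\underline\chi S_z$. The last assertion follows from 4.4. ∎

**4.6.** We can now see that the cell $\mathbf c_A$ of 1.2 exists. Given a unipotent character sheaf $A$, take for $\mathbf c$ a minimal cell containing some $x$ such that $A$ occurs in $\chi\mathbb L_x$. Then $A$ is principal up to shift, so $\zeta A$ has a constituent $S_w$ with $w\in\mathbf c$, by 4.5. If $A$ occurs in $\chi\mathbb L_z$, then $w\preceq z$ by 3.3(b).

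## 5. The centre of a free bimodule category

**5.1.** This section uses only that $\mathcal C$ is a semisimple rigid monoidal category with finitely many simple objects. We write its product by juxtaposition, and put $\mathcal N=\mathcal C\boxtimes\mathcal C$, with $M(P\boxtimes Q)M'=MP\boxtimes QM'$. All functors are linear. The point of the next statement is that its hypothesis does not involve the half braiding of $\Omega$.

**Proposition 5.2.** *Let $\Omega\in\mathcal Z(\mathcal N)$ satisfy*
$$\dim\operatorname{Hom}_{\mathcal N}(\Omega,S\boxtimes\mathbf 1)=\dim\operatorname{Hom}_{\mathcal C}(\mathbf 1,S)\quad\text{for all simple }S\in\mathcal C.\tag{a}$$
*Let $\phi:\mathcal N\to\mathcal C$ be a bimodule functor. Then there is an isomorphism, natural in $N\in\mathcal Z$,*
$$\operatorname{Hom}_{\mathcal Z}(N,\phi\Omega)\cong\operatorname{Hom}_{\mathcal C}(N,\phi(\mathbf 1\boxtimes\mathbf 1)).$$

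To each $U\in\mathcal N$ attach an endofunctor $E_U$ of $\mathcal C$, additively in $U$, by
$$E_{P\boxtimes Q}(X)=\operatorname{Hom}(QX,\mathbf 1)^*\otimes P.$$
By rigidity, $\operatorname{Hom}(QX,\mathbf 1)=\operatorname{Hom}(X,Q')$ for a dual $Q'$ of $Q$, and $Q\mapsto Q'$ permutes the simple objects. For simple $P,Q$, the functor $E_{P\boxtimes Q}$ therefore sends $Q'$ to $P$ and kills the other simple objects. Hence $U\mapsto E_U$ is an equivalence from $\mathcal N$ to the category of endofunctors of $\mathcal C$. The definition also gives
$$E_{MUM'}(X)=M\,E_U(M'X),\qquad\operatorname{Hom}_{\mathcal C}(E_U(\mathbf 1),S)=\operatorname{Hom}_{\mathcal N}(U,S\boxtimes\mathbf 1)\quad(S\in\mathcal C).\tag{b}$$

By the first formula, a half braiding on $U$ is the same as a family of natural isomorphisms $M\,E_U(X)\to E_U(MX)$ making $E_U$ a left module functor; 2.1(a) becomes the associativity axiom. Morphisms in $\mathcal Z(\mathcal N)$ become morphisms of module functors. A left module endofunctor $E$ of $\mathcal C$ is isomorphic, as a module functor, to $X\mapsto X\,E(\mathbf 1)$, and morphisms $E\to E'$ of module functors correspond bijectively to morphisms $E(\mathbf 1)\to E'(\mathbf 1)$.

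By (a) and the second formula in (b), $E_\Omega(\mathbf 1)\cong\mathbf 1$. Fixing such an isomorphism, we obtain, naturally in $U\in\mathcal Z(\mathcal N)$,
$$\operatorname{Hom}_{\mathcal Z(\mathcal N)}(U,\Omega)=\operatorname{Hom}_{\mathcal C}(E_U(\mathbf 1),\mathbf 1)=\operatorname{Hom}_{\mathcal N}(U,\mathbf 1\boxtimes\mathbf 1).\tag{c}$$

Since both categories are finite and semisimple, $\phi$ has a left adjoint $\psi$. Over a rigid monoidal category, an adjoint of a bimodule functor is a bimodule functor, for which the unit and counit are morphisms of bimodule functors [DSS, Corollary 2.13]. (The structure maps $\psi(MXM')\to M\psi(X)M'$ come from the adjunction. They are invertible because $M$ and $M'$ can be moved across $\operatorname{Hom}$ by duality.) Hence $\psi$ and $\phi$ induce adjoint functors between the centres. Using (c),
$$\operatorname{Hom}_{\mathcal Z}(N,\phi\Omega)=\operatorname{Hom}_{\mathcal Z(\mathcal N)}(\psi N,\Omega)=\operatorname{Hom}_{\mathcal N}(\psi N,\mathbf 1\boxtimes\mathbf 1)=\operatorname{Hom}_{\mathcal C}(N,\phi(\mathbf 1\boxtimes\mathbf 1)).\qquad∎$$

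## 6. The equivalence

For $K\in\mathcal C^{\mathbf c}G$ we have $\zeta K\in\mathcal T\mathcal B^2$, by 4.3(b). So 2.4 defines an object $FK=(\underline\zeta K,\underline\beta)$ of $\mathcal Z$. Its half braiding is the truncation of the isomorphism in 2.3, which is how it is defined in [L4, 3.4]. Thus $F$ is the functor of [L4, 9.4].

**Theorem 6.1.** *The functor $F:\mathcal C^{\mathbf c}G\to\mathcal Z$ is an equivalence of categories.*

The proof occupies 6.2.

**6.2.** Let $\Omega=(t\Xi,\underline\beta)\in\mathcal Z(\mathcal C\boxtimes\mathcal C)$; see 2.4 and 3.2. By 3.2 and 1.6(b), the dimension of $\operatorname{Hom}(\Omega,S_y\boxtimes\mathbf 1)$ is $1$ if $y^{-1}\in\mathbf D$, and $0$ otherwise. Since $\mathbf D$ consists of involutions, $\Omega$ satisfies 5.2(a).

Let $L\in\mathcal C$. We have isomorphisms in $\mathcal Z$:
$$F\underline\chi L\cong(t\zeta\chi^+L,\underline\beta)\cong\underline\Phi(\Omega,L).$$
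The first comes from 1.4 for $\zeta$ and the naturality of $\beta$ in $K$, applied to the diagram 1.3(b) of $\chi^+L$. The second comes from 3.1(a),(b) and 1.5. Applying 5.2 with $\phi=\underline\Phi(-,L)$, we obtain, naturally in $N\in\mathcal Z$,
$$\operatorname{Hom}_{\mathcal Z}(N,F\underline\chi L)\cong\operatorname{Hom}_{\mathcal C}(N,L).\tag{a}$$

*$F$ is fully faithful.* The category $\mathcal C^{\mathbf c}G$ is semisimple, and $F$ kills no simple object by 4.5. So $F$ is exact and faithful. For $K\in\mathcal C^{\mathbf c}G$, consider the injection
$$\operatorname{Hom}(K,\underline\chi L)\to\operatorname{Hom}_{\mathcal Z}(FK,F\underline\chi L).$$
By 4.4 and (a), both sides have the same dimension as $\operatorname{Hom}(\underline\zeta K,L)$. So the injection is bijective. By 4.5, every object of $\mathcal C^{\mathbf c}G$ is a direct summand of some $\underline\chi L$, and full faithfulness follows.

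*$F$ is essentially surjective.* By naturality, the bijection (a) is composition with a fixed morphism $\epsilon:\underline\zeta\,\underline\chi L\to L$ of $\mathcal C$. Given $N\in\mathcal Z$, take for $L$ its underlying object. We get $u:N\to F\underline\chi L$ in $\mathcal Z$ with $\epsilon u=1$, so $u$ is a monomorphism. Treating the cokernel of $u$ in the same way, we get an exact sequence
$$0\to N\to FK\to FK'$$
in $\mathcal Z$. The last arrow is $F(u')$ for some $u':K\to K'$, since $F$ is full. As $F$ is exact, $N\cong F(\ker u')$. ∎

**Proposition 6.3.** (a) *The convolution $*$ is admissible, and so induces an associative product $\underline*$ on $\mathcal C^{\mathbf c}G$.*

(b) *There are natural isomorphisms $F(K\,\underline*\,K')\cong FK'\,\underline\bullet\,FK$ in $\mathcal Z$, compatible with associativity. They carry the commutativity isomorphism $K\,\underline*\,K'\to K'\,\underline*\,K$ to the half braiding $FK'\,\underline\bullet\,FK\to FK\,\underline\bullet\,FK'$ of $FK$.*

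On perverse sheaves, $\underline*$ is the principal part of $gr_{m}{}^pH^{m}(K*K')(m/2)$ with $m=2a+\rho$, as in [L4, 4.6]. So (b) and 6.1 show that $(\mathcal C^{\mathbf c}G,\underline*)$ has a unit object, and that $F$ is a braided monoidal equivalence once the product of $\mathcal Z$ is read in the opposite order.

For the proof we use two identities (compare [Gi]):
$$\zeta(K*K')=\zeta K'\bullet\zeta K,\qquad K*\chi L=\chi(L\bullet\zeta K).\tag{c}$$
Both sides of the first are $\int_{x,y:\,xyB=B'}K(x)K'(y)$. Both sides of the second, at $h\in G$, are $\int_{x,B}K(x)L(B,x^{-1}hB)$.

Let $A,A'\in\Sigma G$. Up to shift, $A'$ is a summand of $\chi S_x$ with $x\preceq\mathbf c$, where we can take $x\prec\mathbf c$ if $A'$ is negligible. Then, up to shift, $A*A'$ is a summand of $\chi(S_x\bullet\zeta A)$. By 1.1(b) and 4.2, it lies in $\mathcal D^\preceq G$, and it lies in $\mathcal D^\prec G$ if $A$ or $A'$ is negligible.

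Let $j$ be the largest degree in which $A*A'$ has a principal constituent, if there is one. Then $H^j(A*A')$ has a simple quotient in $\overline{\mathcal M}$. By 4.5 and 4.2(b), this quotient is a summand of $H^0\chi^-L$ for some $L\in\mathcal C$. So
$$0\ne\overline{\operatorname{Hom}}((A*A')[j],\chi^-L)=\overline{\operatorname{Hom}}((\zeta A'\bullet\zeta A)[j],L).$$
Since $\zeta A'\bullet\zeta A\in\mathcal T\mathcal B^2$, 4.1(a) gives $j\le0$. Thus $*$ is admissible.

By 1.5(b) and 2.4, it suffices to check the compatibilities in (b) for the first isomorphism in (c), before truncation. Associativity is clear from the integral formula. For $M\in\mathcal C$, the half braiding of $\zeta K'\bullet\zeta K$ is induced by
$$M(B,y^{-1}x^{-1}B')\to M(yB,x^{-1}B')\to M(xyB,B').$$
By the cocycle condition this is $e$ at $xy$, which induces the half braiding of $\zeta(K*K')$.

Finally, the commutativity isomorphism $K*K'\to K'*K$ is given by the conjugation equivariance $K'(y)\cong K'(xyx^{-1})$ and the substitution $y'=xyx^{-1}$. The same isomorphism and substitution define the equivariant structure $\zeta K'(B,x^{-1}B')\cong\zeta K'(xB,B')$. So, after applying $\zeta$, the commutativity isomorphism becomes $\beta_{\zeta K'}:\zeta K'\bullet\zeta K\to\zeta K\bullet\zeta K'$. ∎
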